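\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cl}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Hajnal--Szemer\'edi theorem for regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hajnal--Szemer\'edi theorem gives the number of vertex-disjoint copies of $K_r$ forced by a minimum degree condition. Except in the case of a perfect tiling, its extremal graphs are not regular. We determine asymptotically, for every $r\ge3$ and every degree, the number of disjoint copies forced in a regular graph. For $0<x\le1/r$, the degree that forces $(1-o(1))xn$ copies is $\frac{r-2}{r-1}\cdot\frac{(1-x)^2}{1-2x}\,n$. More generally, we solve the problem for graphs with given minimum and maximum degree.
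\end{abstract}

\section{Introduction and Results}

By Tur\'an's theorem, an $n$-vertex graph with minimum degree above $\frac{r-2}{r-1}n$ contains a copy of $K_r$. A much studied refinement asks how many vertex-disjoint copies appear as the degree grows further. Throughout the paper, $r\ge 3$ is fixed and
\[
\rho:=\frac{r-2}{r-1}\,.
\]

\begin{definition}[Tiling, tiling number]
An \emph{$H$-tiling} in a graph $G$ is a family of vertex-disjoint copies of $H$ in $G$. Its \emph{size} is the number of copies, and it is \emph{perfect} if it covers $V(G)$. The maximum size of a $K_r$-tiling is the \emph{tiling number} of $G$, denoted by $\nu(G)$.
\end{definition}

The minimum degree forcing a perfect $K_r$-tiling was found by Corr\'adi and Hajnal~\cite{CH} for $r=3$ and by Hajnal and Szemer\'edi~\cite{HS} in general. Adding universal vertices gives the following form of their result.

\begin{theorem}[Hajnal--Szemer\'edi]\label{thm:HS}
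Let $d$ be an integer with $\rho n<d\le\frac{r-1}{r}n$. Every $n$-vertex graph $G$ with minimum degree at least $d$ satisfies $\nu(G)\ge (r-1)d-(r-2)n$.
\end{theorem}

Koml\'os~\cite{Kom} proved an asymptotic version for an arbitrary graph $H$. Other hypotheses on the degrees have been considered as well. Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} found the average degree forcing a triangle tiling of a given size. Piguet and Saumell~\cite{PS} showed that Koml\'os' degree bound is needed only for a certain proportion of the vertices.

The bound in Theorem~\ref{thm:HS} is attained by a complete $r$-partite graph with one small class. The vertices of that class have degree larger than $d$, so one may expect larger tilings in regular graphs. For bipartite $H$ the gain is as large as possible: K\"uhn and Osthus~\cite{KO} proved that every regular graph of linear degree has an almost perfect $H$-tiling. Recently, Letzter, Methuku and Sudakov~\cite{LMS} reduced the number of uncovered vertices to a constant. For non-bipartite $H$, the degree forcing a copy of a fixed graph $H$ in a regular graph is the subject of the \emph{regular Tur\'an problem}~\cite{CJK,CT,GPTV}. To our knowledge, the size of the largest tiling forced in a regular graph has not been determined even for triangles. We determine it for all cliques.

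The function
\[
\varphi(x):=\rho\,\frac{(1-x)^2}{1-2x}=\rho+\frac{\rho x^2}{1-2x}
\]
increases from $\rho$ to $\frac{r-1}{r}$ on $[0,\frac1r]$. Hence every degree $d$ in Theorem~\ref{thm:HS} equals $\varphi(x)n$ for exactly one $x\in(0,\frac1r]$.

\begin{theorem}\label{thm:regular}
For every $r\ge3$ and $\eta>0$ there is an $n_0$ such that the following holds for all $n\ge n_0$ and all integers $d=\varphi(x)n$ with $x\in(0,\frac1r]$.

Every $d$-regular $n$-vertex graph contains a $K_r$-tiling of size at least $(1-\eta)xn$. If $dn$ is even, then some $d$-regular $n$-vertex graph has tiling number less than $xn+2$.
\end{theorem}

Thus the excess of the degree over $\rho n$ that is needed for $xn$ cliques is quadratic in $x$, whereas in Theorem~\ref{thm:HS} it is linear. For triangles we have
\[
xn=\sqrt{2d(2d-n)}-(2d-n)\,.
\]
For example, minimum degree $0.51n$ forces only $0.02n$ disjoint triangles, while a large $0.51n$-regular graph has more than $0.12n$ of them. Note also that $n_0$ does not depend on $x$. The theorem therefore covers degrees that exceed $\rho n$ by a constant, where the answer has order $\sqrt n$.

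We prove a more general result, which allows the degrees to vary in an interval. Given integers
\begin{equation}\label{eq:range}
\rho n<d\le\tfrac{r-1}{r}n\qquad\text{and}\qquad d\le d'<n\,,
\end{equation}
set $t:=(r-1)d-(r-2)n$ and
\[
f(y):=\rho(n-y)^2-d(n-y)+d'y=\rho y^2+(d+d'-2\rho n)y-(d-\rho n)n\,.
\]
The second expression shows that
\begin{equation}\label{eq:growth}
f(y')-f(y)\ge\rho\,(y'^2-y^2)\qquad\text{whenever }0\le y\le y'.
\end{equation}
Since $f(0)<0\le f(n/r)$, the function $f$ has a unique positive root $k$, and $k\le n/r$.

\begin{theorem}\label{thm:main}
For every $r\ge3$ and $\eta>0$ there is an $n_0$ such that the following holds for all $n\ge n_0$ and all $d,d'$ as in~\eqref{eq:range}.
\begin{enumerate}
\item[(i)] Every $n$-vertex graph $G$ with all degrees in $[d,d']$ satisfies $\nu(G)>k-2$ if $k\le n/(10r^3)$, and $\nu(G)\ge(1-\eta)k$ otherwise.
\item[(ii)] Unless $d=d'$ and $dn$ is odd, there is an $n$-vertex graph $G$ with all degrees in $[d,d']$ and $\nu(G)\le\max\{\lceil k\rceil+1,t\}$.
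\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:HS}, this shows that the smallest possible tiling number is $(1+o(1))\max\{k,t\}+O(1)$. If $d=d'=\varphi(x)n$, then $k=xn$ and $k^2=t(n-2k)/(r-2)\ge n/r$. So $k$ tends to infinity with $n$, and Theorem~\ref{thm:regular} follows.

We now give the construction for (ii). Let $y:=\max\{\lceil k\rceil+1,t\}$, so that $y\le n/r+2$. Take a set $Y$ of $y$ vertices and, disjoint from it, a balanced complete $(r-1)$-partite graph $T$ on $n-y$ vertices. We only add edges that meet $Y$. Every copy of $K_r$ then meets $Y$, and the tiling number is at most $y$.

The classes of $T$ have size at most $n-d$, as $y\ge t$, and at least $\lfloor\frac{n}{r-1}\rfloor-y\ge n-d-y$. Hence $0\le d-\deg_T(v)\le y$ for each $v\in V(T)$. Join each such $v$ to $d-\deg_T(v)$ vertices of $Y$, running through $Y$ cyclically, so that the degrees in $Y$ differ by at most one. This adds $h:=d(n-y)-2e(T)$ edges. Since $y\ge k+1$, we have
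\[
f(y)\ge\rho k+(d+d'-2\rho n)=(d-\rho n)n/k\,.
\]
So $f(y)\ge\max\{\rho k,\frac{n}{(r-1)k}\}\ge r$ for large $n$. Using $2e(T)\ge\rho(n-y)^2-r$, we get $h\le d'y-f(y)+r\le d'y$. If $h\ge dy$, all degrees lie in $[d,d']$ and we are done. Otherwise,
\[
0<dy-h\le\rho(n-y)^2-d(n-2y)\le\rho y^2-\frac{n-2y}{r-1}\,.
\]
This forces $y$ to be large, and therefore $dy-h<y(y-1)$. The numbers $d-\deg(v)$, $v\in Y$, are non-negative, differ by at most one, and have sum $dy-h\equiv dn\pmod 2$. If this sum is odd, then $d'>d$ and we increase a smallest one of them by one. A sequence of $y$ numbers from $\{0,\dots,y-1\}$ that differ by at most one and have even sum is a degree sequence. Placing a corresponding graph on $Y$ proves (ii).

Part (i) is proved in Section~\ref{sec:main}. For tilings of linear size we combine the regularity lemma with LP-duality, as Martin and Skokan~\cite{MS} and Piguet and Saumell~\cite{PS} did for other tiling problems. From~\cite{PS} we also use the technique of estimating a fractional cover along the common neighbourhoods of a lexicographically lightest clique. The main new ingredient is a Tur\'an-type inequality for fractional covers (Proposition~\ref{prop:cover}). Its proof uses the weight-shifting method of Motzkin and Straus~\cite{MoSt}.

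\section{Notation and Preliminaries}

We count a vertex among its own non-neighbours. For a function $g$ on the vertices and a set $W$, we write $g(W):=\sum_{v\in W}g(v)$. We set $a^+:=\max\{a,0\}$.

\subsection{Regularity, embedding and two classical theorems}

The \emph{density} of a pair $(A,B)$ of disjoint vertex sets is $e(A,B)/(|A||B|)$. The pair is \emph{$\varepsilon$-regular} if its density differs by less than $\varepsilon$ from that of $(A',B')$, for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|>\varepsilon|A|$ and $|B'|>\varepsilon|B|$.

\begin{lem}[Regularity lemma, degree form~\cite{KS}]\label{lem:RL}
For every $\varepsilon>0$ there is an $M$ such that for every $\xi\in[0,1]$ and every $n$-vertex graph $G$ there are a partition $U_0,U_1,\dots,U_p$ of $V(G)$ and a spanning subgraph $G'$ of $G$ with the following properties:
\begin{enumerate}
\item $p\le M$, $|U_0|\le\varepsilon n$ and $|U_1|=\dots=|U_p|$;
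\item $\deg_{G'}(v)>\deg_G(v)-(\xi+\varepsilon)n$ for every vertex $v$;
\item in $G'$, the sets $U_1,\dots,U_p$ are independent, and every pair of them is $\varepsilon$-regular with density either $0$ or greater than $\xi$.
\end{enumerate}
\end{lem}

The \emph{cluster graph} $\mathbf G$ has vertex set $\{1,\dots,p\}$, and $ij$ is an edge if $(U_i,U_j)$ has positive density in $G'$. The next lemma is the clique case of the standard embedding lemma.

\begin{lem}[Embedding lemma, see~\cite{KS}]\label{lem:emb}
For every $r$ and $\xi>0$ there is an $\varepsilon\in(0,\xi)$ with the following property. Let $A_1,\dots,A_r$ be disjoint sets that pairwise form $\varepsilon$-regular pairs of density greater than $\xi$. If $W_i\subseteq A_i$ and $|W_i|\ge\xi|A_i|$ for all $i$, then some copy of $K_r$ has one vertex in each $W_i$.
\end{lem}

For small tilings we use the following two results instead.

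\begin{theorem}[Andr\'asfai, Erd\H os and S\'os~\cite{AES}]\label{thm:AES}
Every $K_r$-free $n$-vertex graph with minimum degree greater than $\frac{3r-7}{3r-4}n$ is $(r-1)$-partite.
\end{theorem}

\begin{theorem}[Tutte--Berge formula~\cite{Berge}]\label{thm:TB}
Every graph $G$ has a vertex set $S$ such that the size of a maximum matching in $G$ equals $|S|+\sum_C\lfloor|C|/2\rfloor$, where $C$ ranges over the vertex sets of the components of $G-S$.
\end{theorem}

\subsection{Fractional tilings, fractional covers, and LP-duality}

\begin{definition}[Fractional tiling, fractional cover]
A \emph{fractional tiling} of $G$ assigns non-negative weights to the copies of $K_r$ in $G$, so that the copies through any one vertex have total weight at most $1$. Its size is the sum of all weights.

A \emph{fractional cover} of $G$ is a function $c:V(G)\to[0,1]$ with $c(K)\ge1$ for every $r$-clique $K$. Its size is $\|c\|:=c(V(G))$.
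\end{definition}

By LP-duality, the maximum size of a fractional tiling equals the minimum size of a fractional cover. The degrees of a graph are related to a cover through the identity
\begin{equation}\label{eq:handshake}
\sum_{v}\deg(v)\bigl(1-c(v)\bigr)-\sum_v\deg(v)\,c(v)=2\sum_{uv\in E(G)}\bigl(1-c(u)-c(v)\bigr)\,.
\end{equation}
If $c$ takes only the values $0$ and $1$, then the vertices of weight $0$ span no $K_r$. Tur\'an's theorem then bounds the right-hand side by $\rho(n-\|c\|)^2$. This bound fails for fractional covers in general, as the constant cover $1/r$ of a large complete graph shows. The next proposition recovers it in the situation we need.

\begin{prop}\label{prop:cover}
Let $x\in(0,\frac1r]$ and let $G$ be an $n$-vertex graph with minimum degree at least $\varphi(x)n$. If $G$ has a fractional cover of size less than $xn$, then it has a fractional cover $c$ with $\|c\|<xn$ and
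\begin{equation}\label{eq:turan}
2\sum_{uv\in E(G)}\bigl(1-c(u)-c(v)\bigr)^+\le\rho\,(n-\|c\|)^2\,.
\end{equation}
\end{prop}

The proof is given in Section~\ref{sec:cover}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to prove (i). The plan is the same in both ranges of $k$. If the tiling number is too small, we find a light weighting $c$ of the vertices, bound the left-hand side of~\eqref{eq:handshake} by the degree conditions, and bound its right-hand side by a Tur\'an-type inequality. This shows that $f(\|c\|)$ is not far below $0$, so $\|c\|$ is not far below $k$. For large $k$ the weighting comes from Proposition~\ref{prop:cover}, applied to the cluster graph. For small $k$ it comes from the Tutte--Berge formula.

We may assume that $\eta<1$. Set $x_1:=1/(10r^3)$ and $\xi:=\eta x_1^2/16$. Let $\varepsilon$ be given by Lemma~\ref{lem:emb} and let $M$ be given by Lemma~\ref{lem:RL}. Let $n$ be large in terms of these constants, and let $G$ be an $n$-vertex graph with all degrees in $[d,d']$.

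\begin{cl}
If $k>x_1n$, then $\nu(G)\ge(1-\eta)k$.
\end{cl}

\begin{proof}
Write $\delta:=d/n$, $\delta':=d'/n$, $x:=k/n$ and $x_0:=(1-\eta/2)x$. As $\rho\ge1/2$, we have
\begin{equation}\label{eq:gap}
\varphi(x)-\varphi(x_0)\ge\rho\,(x^2-x_0^2)\ge4\xi\,.
\end{equation}
From $f(k)=0$ and $d'\ge d$ we get $d(n-2k)\ge\rho(n-k)^2$, that is, $\delta\ge\varphi(x)$.

Apply Lemma~\ref{lem:RL}. Let $m$ be the size of the clusters, so that $p\le n/m\le p/(1-\varepsilon)$. Let $d_{ij}$ be the density of $(U_i,U_j)$ in $G'$, and put $d_i:=\sum_{j\ne i}d_{ij}$, where $1\le i,j\le p$. Counting the edges of $G'$ between $U_i$ and the other clusters gives
\begin{equation}\label{eq:weighted}
(\delta-3\xi)p\le d_i\le(\delta'+3\xi)p\,.
\end{equation}
In particular, the cluster graph $\mathbf G$ has minimum degree at least $\varphi(x_0)p$.

Suppose that $\mathbf G$ has a fractional cover of size less than $x_0p$. Let $c$ be the cover provided by Proposition~\ref{prop:cover}, and write $\|c\|=\mu p$, where $\mu<x_0$. By~\eqref{eq:weighted} and~\eqref{eq:turan},
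\begin{align*}
\bigl(\delta(1-\mu)-\delta'\mu-3\xi\bigr)p^2
&\le\sum_i d_i\bigl(1-c(i)\bigr)-\sum_i d_i\,c(i)\\
&=2\sum_{ij\in E(\mathbf G)}d_{ij}\bigl(1-c(i)-c(j)\bigr)\le\rho(1-\mu)^2p^2\,.
\end{align*}
This says that $f(\mu n)\ge-3\xi n^2$. But~\eqref{eq:growth} and~\eqref{eq:gap} give $f(\mu n)\le-4\xi n^2$, a contradiction.

By LP-duality, $\mathbf G$ has a fractional tiling $w$ of size at least $x_0p$. For each $r$-clique $K$ of $\mathbf G$, choose $\lfloor(1-\xi)m\,w(K)\rfloor$ copies of $K_r$ with one vertex in each cluster of $K$. We choose all these copies one at a time, each disjoint from the earlier ones. Lemma~\ref{lem:emb} allows this, since every cluster always keeps at least $\xi m$ unused vertices. The number of copies obtained is at least
\[
(1-\xi)mx_0p-M^r\ge(1-2\xi)x_0n-M^r\ge(1-\eta)k\,.\qedhere
\]
\end{proof}

\begin{cl}
If $k\le x_1n$, then $\nu(G)>k-2$.
\end{cl}

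\begin{proof}
We may assume that $\nu:=\nu(G)<k$. Put $\alpha:=rx_1=1/(10r^2)$. Deleting the vertices of a largest tiling removes at most $\alpha n$ vertices and leaves a $K_r$-free graph. Since
\[
\rho-\frac{3r-7}{3r-4}=\frac1{(r-1)(3r-4)}>\alpha\,,
\]
Theorem~\ref{thm:AES} splits this graph into independent sets $V_1,\dots,V_{r-1}$. Every vertex of $G$ has fewer than $\frac n{r-1}$ non-neighbours. Hence $|V_i|<\frac n{r-1}$ for all $i$, and consequently $|V_i|\ge\frac n{r-1}-\alpha n$ for all $i$. We deduce:
\begin{itemize}
\item[$(*)$] a vertex with at most $a$ neighbours in $V_i$ has at most $a+\alpha n$ non-neighbours outside $V_i$.
\end{itemize}

Let $Y$ be the set of vertices that have more than $2r\alpha n$ neighbours in every $V_i$. Partition $V(G)\setminus Y$ into $P_1,\dots,P_{r-1}$ so that each vertex of $P_i$ has at most $2r\alpha n$ neighbours in $V_i$. Fix a maximum matching in each $G[P_i]$. Call the edges of these matchings and the vertices of $Y$ \emph{seeds}, and let $k'$ be the number of seeds.

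We first show that $k'\le\nu$. Otherwise, take $\nu+1$ seeds and extend them greedily to disjoint copies of $K_r$. A vertex of $Y$ receives one vertex from every $V_j$, and an edge in $P_i$ receives one vertex from every $V_j$ with $j\ne i$. When we choose a vertex in $V_j$, we must avoid at most $r(\nu+1)\le2\alpha n$ used or reserved vertices. By $(*)$, we must also avoid at most $(r-2)\alpha n$ non-neighbours of the vertices already added to the current seed. So at most $r\alpha n$ vertices are excluded. A vertex of $Y$ has more than $r\alpha n$ neighbours in $V_j$. By $(*)$, the ends of an edge in $P_i$ have at least $\frac n{r-1}-(4r+3)\alpha n>r\alpha n$ common neighbours in $V_j$. The extension thus succeeds, contradicting the definition of $\nu$.

Let $S_i\subseteq P_i$ be given by Theorem~\ref{thm:TB} for $G[P_i]$. Define $c$ to be $1$ on $Y\cup S_1\cup\dots\cup S_{r-1}$, and $\lfloor|C|/2\rfloor/|C|$ on each component $C$ of each $G[P_i]-S_i$. Then $c(V(G))=k'$. Put $\sigma:=1-c$. We bound the right-hand side of~\eqref{eq:handshake} according to the type of the edge.
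\begin{itemize}
\item An edge with an end of weight $1$, or inside an even component, contributes at most $0$.
\item An edge inside an odd component $C$ contributes $2/|C|$. So $C$ contributes at most $|C|-1$, and all odd components together contribute at most $2k'$.
\item Since $1-c(u)-c(v)\le\sigma(u)\sigma(v)$, the edges between different sets $P_i$ contribute at most $2\sum_{i<j}\sigma(P_i)\sigma(P_j)\le\rho(n-k')^2$.
\end{itemize}
The left-hand side of~\eqref{eq:handshake} is at least $d(n-k')-d'k'$. Hence $f(k')\ge-2k'$. As $k'<k$, inequality~\eqref{eq:growth} yields $\rho(k-k')(k+k')\le2k'<k+k'$. Therefore $\nu\ge k'>k-1/\rho\ge k-2$.
\end{proof}

The two claims prove Theorem~\ref{thm:main}(i).

\section{Proof of Proposition~\ref{prop:cover}}\label{sec:cover}

We first modify the given cover so that it vanishes on a clique of size $r-1$. The neighbourhoods of this clique show that the edges contributing to~\eqref{eq:turan} form an $(r-1)$-partite graph outside a small exceptional set. We then contract the $r-1$ parts by shifting weights, and estimate the contribution of the exceptional set directly.

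Set
\[
\tau:=\frac{(r-2)x^2}{1-2x}\qquad\text{and}\qquad D:=\bigl(1-\varphi(x)\bigr)n=\frac{(1-\tau)n}{r-1}\,.
\]
Every vertex has at most $D$ non-neighbours. We need two numerical facts.

\begin{cl}\label{cl:numbers}
We have $n-jD\ge(r-j)xn$ for $0\le j\le r-2$. Moreover, $(x-\tau)n\le\kappa D$, where $\kappa:=1-1/\sqrt2$.
\end{cl}

\begin{proof}
The first inequality is linear in $j$. It holds for $j=0$ because $x\le1/r$, and for $j=r-2$ because
\[
1-2x-\rho(1-\tau)=\frac{(1-rx)^2}{(r-1)(1-2x)}\ge0\,.
\]
After multiplication by $(r-1)(1-2x)/n$, the second inequality becomes
\[
\kappa-(2\kappa+r-1)x+\bigl(r(r-1)-\kappa(r-2)\bigr)x^2\ge0\,.
\]
This quadratic is positive at $0$, and its discriminant is $-(3-2\sqrt2)(r-1)(r-3)\le0$.
\end{proof}

\begin{cl}\label{cl:zero}
There are a fractional cover $c$ with $\|c\|<xn$ and a clique $\{v_1,\dots,v_{r-1}\}$ on which $c$ vanishes.
\end{cl}

\begin{proof}
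Let $c_0$ be a fractional cover with $\|c_0\|<xn$. Put $N_0:=V(G)$. For $i=1,\dots,r-1$, let $v_i$ be a vertex of $N_{i-1}$ minimising $c_0$, and put $N_i:=N_{i-1}\cap N(v_i)$. This is possible since $|N_i|\ge n-iD>0$. With $b_0:=0$ and $b_i:=c_0(v_i)$, we have $b_0\le b_1\le\dots\le b_{r-1}$.

Define the \emph{level} $\ell(v)$ of a vertex $v$ as the largest $i\le r-1$ with $v\in N_{i-1}$. Thus $\ell(v_i)=i$. The function $g(v):=c_0(v)-b_{\ell(v)}$ is non-negative and vanishes on $v_1,\dots,v_{r-1}$. Set $b:=b_1+\dots+b_{r-2}+2b_{r-1}$. By Claim~\ref{cl:numbers},
\[
\sum_v b_{\ell(v)}=\sum_{j=0}^{r-2}(b_{j+1}-b_j)|N_j|\ge xn\sum_{j=0}^{r-2}(b_{j+1}-b_j)(r-j)=bxn\,.
\]
Hence $g(V(G))<(1-b)xn$. In particular, $b<1$.

We show that $g(K)\ge1-b$ for every $r$-clique $K$. List its vertices as $u_1,\dots,u_r$ in order of non-decreasing level. Let $j$ be the largest index with $\ell(u_j)>j$, or let $j:=0$ if there is none. Then $j\le r-2$ and $u_{j+1},\dots,u_r\in N_j$. So $K':=\{v_1,\dots,v_j,u_{j+1},\dots,u_r\}$ is an $r$-clique. For $i>j$ we have $\ell(u_i)\le\min\{i,r-1\}$, and therefore
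\[
1\le c_0(K')\le b+\sum_{i>j}g(u_i)\le b+g(K)\,.
\]
It follows that $c:=\min\{1,g/(1-b)\}$ has the required properties.
\end{proof}

We prove~\eqref{eq:turan} for the cover $c$ of Claim~\ref{cl:zero}. Put $\sigma:=1-c$ and $S:=\sigma(V(G))=n-\|c\|$. Let $\Gamma$ be the graph on $U:=\{v:c(v)<1\}$ formed by the edges $uv$ of $G$ with $c(u)+c(v)<1$. Only these edges contribute to~\eqref{eq:turan}.

Let $Y$ be the common neighbourhood of $v_1,\dots,v_{r-1}$ in $G$. Since $c$ is a cover, $c=1$ on $Y$, and so $Y\cap U=\emptyset$. Let $P_i$ be the set of vertices of $U$ whose only non-neighbour in $G$ among $v_1,\dots,v_{r-1}$ is $v_i$. Let $Z$ be the set of vertices of $U$ with at least two such non-neighbours. Then $P_1,\dots,P_{r-1},Z$ partition $U$. Set $m_0:=D/\sqrt2$.

\begin{cl}\label{cl:parts}
Each $P_i$ is independent in $\Gamma$ and satisfies $\sigma(P_i)\ge m_0$. Moreover, $|Z|\le(\sqrt2-1)m_0$.
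\end{cl}

\begin{proof}
An edge $uv$ of $G[P_i]$ forms an $r$-clique with the vertices $v_j$, $j\ne i$. So $c(u)+c(v)\ge1$, and $uv$ is not an edge of $\Gamma$. Each vertex of $U\setminus P_i$ is a non-neighbour of some $v_j$ with $j\ne i$. By Claim~\ref{cl:numbers},
\[
\sigma(P_i)\ge S-(r-2)D\ge D-(x-\tau)n\ge(1-\kappa)D=m_0\,.
\]
Counting the non-neighbours of $v_1,\dots,v_{r-1}$ with multiplicity gives $n-|Y|+|Z|\le(r-1)D=n-\tau n$. As $|Y|\le\|c\|<xn$, we obtain $|Z|\le(x-\tau)n\le\kappa D=(\sqrt2-1)m_0$.
\end{proof}

For $u\in U$ put $\lambda(u):=c(u)/\sigma(u)$. For $u,v\in U$ put $A(u,v):=\lambda(u)\lambda(v)$ if $uv\in E(\Gamma)$, and $A(u,v):=1$ otherwise, including the case $u=v$. For a non-negative function $s$ on $U$, let
\[
F(s):=\sum_{u,v\in U}A(u,v)s(u)s(v)\,,
\]
where the sum is over ordered pairs. Since $\sigma(u)\sigma(v)-c(u)c(v)=1-c(u)-c(v)$, the left-hand side of~\eqref{eq:turan} equals $S^2-F(\sigma)$. It therefore suffices to show that $F(\sigma)\ge S^2/(r-1)$.

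Let $Q$ be an independent set of $\Gamma$. The pairs inside $Q$ contribute exactly $s(Q)^2$ to $F(s)$. So if we fix $s(Q)$ and the values of $s$ outside $Q$, then $F$ is an affine function of the values on $Q$. Hence we can move all the weight of $Q$ to one of its vertices without increasing $F$. We call this \emph{contracting} $Q$.

Start with $s=\sigma$ and $W=Z$, and contract each $P_i$ to a vertex $u_i$. As long as some $z\in W$ is not adjacent in $\Gamma$ to some $u_i$, contract $\{z,u_i\}$, give the name $u_i$ to the vertex that receives the weight, and remove $z$ from $W$. When this process stops, we have $F(s)\le F(\sigma)$, and $s$ is supported on the disjoint union of $\{u_1,\dots,u_{r-1}\}$ and $W$. By Claim~\ref{cl:parts}, the following also hold:
\begin{itemize}
\item $s_i:=s(u_i)\ge m_0$ for all $i$, and $q:=|W|\le(\sqrt2-1)m_0$;
\item $s=\sigma$ on $W$, and $s_1+\dots+s_{r-1}+\sigma(W)=S$;
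\item every vertex of $W$ is adjacent in $\Gamma$ to every $u_i$.
\end{itemize}

\begin{cl}\label{cl:squares}
There are $\theta_1,\dots,\theta_{r-1}\ge0$ with sum $1$ such that $F(s)\ge\sum_i\bigl(s_i+\theta_i\sigma(W)\bigr)^2$.
\end{cl}

\begin{proof}
This is clear if $W=\emptyset$, so assume that $W\ne\emptyset$. We distinguish two cases.

\smallskip
\emph{Case 1: some distinct $u_i$ and $u_j$ are not adjacent in $\Gamma$.} Then $F(s)\ge s_1^2+\dots+s_{r-1}^2+2s_is_j$. Since $\sigma(W)\le q\le m_0/2$, we have $2s_i\sigma(W)+\sigma(W)^2\le2s_is_j$. So we may take $\theta_i=1$.

\smallskip
\emph{Case 2: $u_1,\dots,u_{r-1}$ form a clique in $\Gamma$.} Write $\beta_i:=c(u_i)$, $\lambda_i:=\lambda(u_i)\ge\beta_i$ and $\beta:=\sum_i\beta_i$. Every $z\in W$ extends this clique to an $r$-clique, so
\begin{equation}\label{eq:one}
0<\sigma(z)\le\beta\,.
\end{equation}
We take $\theta_i:=\beta_i/\beta$. Put
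\[
\Theta:=\sum_i\theta_i^2\,,\qquad
B:=\sum_i\beta_i(\beta-\beta_i)=\beta^2(1-\Theta)\,,\qquad
\Lambda:=\sum_is_i\lambda_i(\beta-\beta_i)\,.
\]
Note that $\Lambda\ge m_0B\ge0$. The difference $F(s)-\sum_i(s_i+\theta_i\sigma(W))^2$ equals
\begin{equation}\label{eq:three}
\sum_{i\ne j}s_is_j\lambda_i\lambda_j
+2\sum_{z\in W}\sum_is_i\bigl(\lambda_ic(z)-\theta_i\sigma(z)\bigr)
+\sum_{z,z'\in W}\bigl(A(z,z')-\Theta\bigr)\sigma(z)\sigma(z')\,,
\end{equation}
where the first and the last sum are over ordered pairs. We bound the three terms in turn.

As $s_j\lambda_j\ge m_0\beta_j$, the first term is at least $m_0\Lambda$.

By~\eqref{eq:one} and the equality $\beta_i=\lambda_i(1-\beta_i)$,
\[
\lambda_ic(z)-\theta_i\sigma(z)\ge\lambda_i(1-\beta)-\beta_i=-\lambda_i(\beta-\beta_i)\,.
\]
So the second term is at least $-2q\Lambda$.

In the third term, a summand is non-negative unless $zz'\in E(\Gamma)$. Suppose that $zz'\in E(\Gamma)$, and put $\gamma:=1-c(z)-c(z')=\sigma(z)+\sigma(z')-1>0$. For every $i$, the vertices $z$, $z'$ and $u_j$, $j\ne i$, form an $r$-clique. Thus $\gamma\le\beta-\beta_i$ for every $i$, and so $B\ge\beta\gamma$. By~\eqref{eq:one} we have $(\beta-\sigma(z))(\beta-\sigma(z'))\ge0$. Hence
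\[
B+\frac{\sigma(z)\sigma(z')B}{\beta^2}\ge\gamma\Bigl(\beta+\frac{\sigma(z)\sigma(z')}{\beta}\Bigr)\ge\gamma\bigl(\sigma(z)+\sigma(z')\bigr)\ge\gamma\,.
\]
The summand equals $\sigma(z)\sigma(z')B/\beta^2-\gamma$, so it is at least $-B$. Consequently, the third term is at least $-q^2B\ge-q^2\Lambda/m_0$.

Altogether, \eqref{eq:three} is at least $(m_0^2-2qm_0-q^2)\Lambda/m_0$. This is non-negative because $q\le(\sqrt2-1)m_0$.
\end{proof}

The $r-1$ numbers $s_i+\theta_i\sigma(W)$ have sum $S$. Claim~\ref{cl:squares} and the Cauchy--Schwarz inequality give $F(\sigma)\ge F(s)\ge S^2/(r-1)$. This proves~\eqref{eq:turan}, and with it Proposition~\ref{prop:cover}.

\section{Final remarks}

For fractional tilings the lower bound holds for every $n$ and with no error term. Indeed, let $G$ have all degrees in $[d,d']$, and suppose that it has a fractional cover of size less than $k$. Since $d\ge\varphi(k/n)n$, Proposition~\ref{prop:cover} applies to $G$ itself with $x=k/n$. Together with~\eqref{eq:handshake} it gives a cover $c$ with $\|c\|<k$ and $f(\|c\|)\ge0$, which is impossible. So $G$ has a fractional tiling of size at least $k$.

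For integral tilings, Theorem~\ref{thm:main} determines the minimum up to an additive constant when $k\le n/(10r^3)$, but only asymptotically for larger $k$. Is there a constant $C=C(r)$ such that $\nu(G)\ge k-C$ in the whole range?

We have treated only cliques. For a general $r$-chromatic graph $H$, the covering condition gives different coefficients to the vertices of a clique, while Section~\ref{sec:cover} uses that they are all equal. We do not know the analogue of Koml\'os' theorem for regular graphs in this generality.

\end{document}
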